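\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}[2]{\left\| #1 - #2 \right\|_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\odds}{\mathrm{odds}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BIS}{\mathrm{\#BIS}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\fpras}{\mathsf{FPRAS}}
\newcommand{\MPotts}{\mathcal{M}_{\mathrm{Potts}}}
\newcommand{\MRBM}{\mathcal{M}_{\mathrm{RBM}}}

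\title{Hardness of Identity Testing for Restricted Boltzmann Machines\\
and Potts Models without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In identity testing one is shown a graphical model and must decide whether a
stream of samples comes from it or from a distant model of the same class.
Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda (2020) proved that, unless
$\RP=\NP$, this cannot be done in polynomial time for restricted Boltzmann
machines (RBMs) with $n$ vertices, maximum degree $d$ and edge weights bounded
by $\beta$, once $\beta d=\omega(\log n)$. Their proof rests on the
inapproximability of the antiferromagnetic Ising partition function and on
expansion estimates for random bipartite gadgets. We give a short elementary
proof of the same theorem that needs neither. The gadget is a path, thickened
when $d$ is large, and its analysis is one application of Jensen's inequality.
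The method also gives short proofs of their two companion theorems, on
ferromagnetic RBMs with inconsistent fields and on ferromagnetic Potts models.
\end{abstract}

\section{Introduction}

Before relying on a graphical model, one would like to check it against data.
Identity testing is the simplest formal version of this check. This paper
concerns the reason why it is computationally hard when interactions are strong.

We begin with the Potts model, which includes the other models we discuss. Fix
$q\ge2$. A \emph{model} $F$ consists of a graph $(V,E)$, real edge weights
$w_{uv}$, and real fields $h_F(v,c)$ for $v\in V$ and $c\in[q]$. Non-edges are
identified with pairs of weight zero. The energy of a configuration
$x\in[q]^V$, the partition function and the Gibbs distribution are
\[
H_F(x)=\sum_{uv\in E}w_{uv}\1(x_u\ne x_v)-\sum_{v\in V}h_F(v,x_v),\qquad
Z_F=\sum_x e^{-H_F(x)},\qquad \mu_F(x)=\frac{e^{-H_F(x)}}{Z_F}.
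\]
(Rewarding monochromatic edges, as in~\cite{BCSV}, gives the same distribution.)
The model is \emph{ferromagnetic} if its edge weights are positive, and
\emph{mixed} if both signs are allowed. An \emph{Ising model} has $q=2$, and a
\emph{restricted Boltzmann machine} (RBM) is an Ising model on a bipartite
graph. A sample always reveals the spins of all vertices.

Let $n$ be the number of vertices, $d$ the maximum degree and $\beta$ a bound on
the $|w_{uv}|$. When $\beta d=O(\log n)$, one can test efficiently by learning
the hidden model~\cite{KM}. Ferromagnetic Ising models whose fields all favor
the same spin can also be tested efficiently~\cite{DDK}. For
$\beta d=\omega(\log n)$, Bez\'akov\'a et al.~\cite{BBCSV} proved hardness for
the antiferromagnetic Ising model, and Blanca, Chen, \v{S}tefankovi\v{c} and
Vigoda~\cite{BCSV} proved it for RBMs and ferromagnetic Potts models. Both
papers reduce the degree with random bipartite gadgets, in the tradition of
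Sly~\cite{Sly}. So does the later lower bound for testing with conditional
samples~\cite{BCSV2}.

\subsection{Our results}

Let $\MPotts(n,d,\beta,h)$ be the class of models on $n$ vertices with maximum
degree at most $d$, all $|w_{uv}|\le\beta$ and all $|h_F(v,c)|\le h$. Let
$\MRBM(n,d,\beta,h)$ be the corresponding class of RBMs. A superscript $+$
restricts a class to its ferromagnetic members. The $\eps$-identity testing
problem for a class $\mathcal M$ is the following.

\begin{center}
\fbox{\parbox{0.88\textwidth}{
The input is a visible model $M\in\mathcal M$ and independent samples from a
hidden model $M^*\in\mathcal M$. With probability at least $3/4$, accept if
$\mu_M=\mu_{M^*}$, and reject if $\TV{\mu_M}{\mu_{M^*}}\ge1-\eps$.}}
\end{center}

Throughout the paper, $\eps,\theta\in(0,1)$ are arbitrary constants, and
$d=d(n)$ and $\beta=\beta(n)$ satisfy
\begin{equation}\label{eq:regime}
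3\le d\le n^\theta,\qquad \beta d=\omega(\log n).
\end{equation}
A reduction has to write down its instances, so we follow the usual convention
that $d$ and $\beta$ can be computed in time $\poly(n)$, with $\beta$ rounded
down to a rational (see also Remark~\ref{rmk:uniform}). Our main purpose is a
simple proof of the main theorem of~\cite{BCSV}.

\begin{thm}\label{thm:mixed}
Assume~\eqref{eq:regime}. If $\eps$-identity testing for $\MRBM(n,d,\beta,0)$
has a polynomial-time algorithm, then $\RP=\NP$.
\end{thm}

The other two theorems of~\cite{BCSV} follow by the same route. They refer to
$\BIS$, the problem of counting independent sets in a bipartite graph, for which
no fully polynomial randomized approximation scheme ($\fpras$) is known.

\begin{thm}\label{thm:ferro}
Assume~\eqref{eq:regime}. If $\eps$-identity testing for the class
$\MRBM^+(n,d,\beta,1)$, in which fields may favor different spins at different
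vertices, has a polynomial-time algorithm, then $\BIS$ has an $\fpras$.
\end{thm}

\begin{thm}\label{thm:potts}
Assume~\eqref{eq:regime} and let $q\ge3$. If $\eps$-identity testing for
$\MPotts^+(n,d,\beta,0)$ has a polynomial-time algorithm, even only on bipartite
graphs, then $\BIS$ has an $\fpras$.
\end{thm}

\subsection{Our techniques}

The proof of Theorem~\ref{thm:mixed} in~\cite{BCSV} starts from the
inapproximability of the antiferromagnetic Ising partition
function~\cite{SlySun,GSV}. It passes to a decision version of counting, builds
and tunes a model with two phases, and then replaces each vertex by a random
bipartite graph. The last step treats bounded and growing $d$ separately, and
imports three expansion theorems from~\cite{BBCSV}.

We start from \textsc{MaxCut}, using the two-terminal instance
of~\cite{BBCSV}. Bipartiteness is no obstacle to this when weights may have both
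signs. The larger saving is in the degree reduction, which is the technical core
of both earlier papers. They use expansion to ensure that breaking a gadget
costs more energy than can be gained on the edges leaving it. \emph{This
property is not needed.} Take many replicas of a model $F$, give each an equal
share of the energy, and tie the copies of each vertex together along a path.
A path is cheap to break, but the replicas on the two sides of a break see the
same energy function, so disagreeing gains them nothing. Precisely,
\[
\exp\Big(-\frac1s\sum_{j=1}^sH_F(x^j)\Big)\le\frac1s\sum_{j=1}^s e^{-H_F(x^j)}.
\]
Each term on the right, together with the path edges, describes one copy of $F$
with trees hanging from it. Its partition function is $Z_F$ times an explicit
factor close to $1$.

The ingredients have precedents. Representing a spin by a ferromagnetic chain is
standard in minor embedding~\cite{Choi}, where the chain is made strong enough
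to overcome the couplings attached to it. Replicas that share the energy and are
coupled along a line appear in the Suzuki--Trotter representation of quantum
spin systems~\cite{Suzuki}. Bounding a partition function by convexity over
spanning trees is due to Wainwright, Jaakkola and Willsky~\cite{WJW}. A recent
embedding of general Ising models, for another purpose, uses clique gadgets of
large degree~\cite{RV}. What we contribute is the degree reduction in
Lemma~\ref{lem:degree}, which we have not seen elsewhere, and the short proofs
that it allows.

Section~\ref{sec:mixed} contains the whole proof of Theorem~\ref{thm:mixed}. Its
only outside inputs are the NP-completeness of \textsc{MaxCut}~\cite{GJS} and
the fact that $\NP\subseteq\BPP$ implies $\RP=\NP$~\cite{Ko}.
Sections~\ref{sec:ferro} and~\ref{sec:potts} prove Theorems~\ref{thm:ferro}
and~\ref{thm:potts}, with a routine counting argument deferred to
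Section~\ref{sec:counting}. For the Potts model we keep the mean-field
construction of~\cite{BCSV}, but we need neither its critical point nor
estimates in a critical window.

\section{Testing mixed RBMs without external fields}\label{sec:mixed}

We show that a tester can tell whether a given set of vertices is almost always
or almost never monochromatic, and that this question is NP-hard.

\begin{defn}
The \emph{size} of a model $F$ is
$\|F\|=|V|+\sum_{uv}|w_{uv}|+\sum_{v,c}|h_F(v,c)|$. For $U\subseteq V$ with
$|U|\ge2$, let $A_U$ be the event that all vertices of $U$ have the same spin,
and put
\[
\odds(F,U)=\frac{1-\mu_F(A_U)}{\mu_F(A_U)},\qquad
\nu_{F,U}=\mu_F(\,\cdot\mid A_U).
\]
\end{defn}

We use repeatedly that $\TV{\mu}{\mu(\,\cdot\mid A)}=1-\mu(A)$. All models that
we construct have rational parameters of polynomial bit length.

\subsection{Step 1: Testing instance construction}

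At first we place no restriction on degrees or individual weights. The following
is the construction of~\cite{BBCSV} with the spins of its two terminals
reversed. We write $\cut(x)$ for the number of edges of a graph $G$ that are
bichromatic in $x$.

\begin{lemma}\label{lem:maxcut}
Given a simple graph $G$ on $N\ge3$ vertices and an integer $1\le k\le N^2$, one
can construct in polynomial time an Ising model $F$ of size $O(N^3)$, without
fields, with the following property for $U=V(F)$. If $G$ has a cut with at least
$k$ edges, then $\odds(F,U)\ge e^N$. Otherwise $\odds(F,U)\le e^{-N}$.
\end{lemma}

\begin{proof}
Add two vertices $y,z$ to $G$, and define $F$ by
\[
H_F(x)=4N\Big[N\sum_{v\in V(G)}\big(\1(x_v\ne x_y)+\1(x_v\ne x_z)\big)-\cut(x)
-\big(N^2-k+\tfrac12\big)\1(x_y\ne x_z)\Big].
\]
The two constant configurations have energy $0$. If $x_y=x_z$ and $i\ge1$
vertices have the other spin, the bracket is $2Ni-\cut(x)\ge Ni$. If
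$x_y\ne x_z$, it is $k-\frac12-\cut(x)$. So a cut with at least $k$ edges gives
two configurations of energy at most $-2N$, and the odds are at least $e^{2N}$.
If there is no such cut, every nonconstant configuration has energy at least
$2N$, and the odds are at most $2^{N+1}e^{-2N}\le e^{-N}$.
\end{proof}

\subsection{Step 2: Degree reduction}

Let $(B_v)_{v\in V}$ be disjoint nonempty subsets of a set of $n$ vertices. The
\emph{lift} $\Lambda\nu$ of a distribution $\nu$ on $[q]^V$ is obtained by
drawing $x\sim\nu$, giving spin $x_v$ to all of $B_v$, and giving independent
uniform spins to the remaining vertices. Lifting preserves total variation
distance.

\begin{lemma}\label{lem:degree}
Let $F$ be a model on a set $V$ of at least two vertices, and let $s\ge\|F\|$ be
an integer. Suppose $d\ge3$, $\beta d\ge4$ and $n\ge s^4d$. One can construct in
deterministic polynomial time a bipartite model $\hat F\in\MPotts(n,d,\beta,1)$,
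and sets $B_v$ depending only on $V,s,d$, such that
\[
\TV{\mu_{\hat F}}{\Lambda\mu_F}\le 2qn\,e^{-\beta d/8}.
\]
If $F$ is ferromagnetic, so is $\hat F$. If $F$ has no fields, neither does
$\hat F$.
\end{lemma}

We prove the lemma in Section~\ref{subsec:degree}, after showing how it is used.

\subsection{Step 3: A generic reduction to testing}

A \emph{type} of model is given by a value of $q$ together with none, one or
both of the restrictions ``ferromagnetic'' and ``no fields''. We call a type
\emph{testable} if $\eps$-identity testing has a polynomial-time algorithm for
the bipartite models of that type in $\MPotts(n,d,\beta,1)$. As
in~\cite{BBCSV,BCSV}, we run the tester on samples that we can generate
ourselves.

\begin{thm}\label{thm:generic}
Assume~\eqref{eq:regime}, and fix a testable type and an integer $C\ge1$.
Suppose we are given a sufficiently large integer $r$, a model $F$ of this type
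with $\|F\|\le r^C$, a set $U$, and samples from $\nu=\nu_{F,U}$. Then in
$\poly(r)$ time we can distinguish $\odds(F,U)\le e^{-r}$ from
$\odds(F,U)\ge e^r$ with probability at least $2/3$.
\end{thm}

\begin{proof}
Obtain $F^*$ from $F$ by adding $K=(q+2)r^C+r$ to the weight of every pair in
$U$. This preserves the type and the conditional law $\nu$. Since $|H_F|\le r^C$
and $|V|\le r^C$,
\[
\odds(F^*,U)\le e^{-K}\odds(F,U)\le e^{-K}q^{r^C}e^{2r^C}\le e^{-r}.
\]
Both models have size at most $s=r^C+r^{2C}K$. Put
$n=s^{\lceil4/(1-\theta)\rceil}=\poly(r)$, so that $n\ge s^4d$, and let
$\hat F,\hat F^*$ be given by Lemma~\ref{lem:degree}. Let $L=\poly(n)$ bound the
running time of the tester, and let $\eta=e^{-r}+2qne^{-\beta d/8}$.
By~\eqref{eq:regime}, $L\eta\to0$ as $r\to\infty$. Run the tester for at most
$L$ steps, with visible model $\hat F$ and samples from $\Lambda\nu$.

If $\odds(F,U)\le e^{-r}$, then $\TV{\mu_{\hat F}}{\Lambda\nu}\le\eta$. Our
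samples can be coupled with samples from $\mu_{\hat F}$ so that they all agree
with probability at least $1-L\eta$. Hence the tester accepts with probability
at least $3/4-L\eta$.

If $\odds(F,U)\ge e^r$, then $\TV{\mu_{\hat F}}{\Lambda\nu}\ge1-\eta$, whereas
$\TV{\mu_{\hat F^*}}{\Lambda\nu}\le\eta$. So $\hat F^*$ is a legitimate hidden
model at distance at least $1-2\eta\ge1-\eps$ from $\hat F$. Coupling with
samples from $\mu_{\hat F^*}$ shows that the tester rejects with probability at
least $3/4-L\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
For the model of Lemma~\ref{lem:maxcut}, $\nu_{F,U}$ is uniform on the two
constant configurations, so one coin flip samples it.
Theorem~\ref{thm:generic} with $r=N$ and $C=4$ puts \textsc{MaxCut} in $\BPP$.
Thus $\NP\subseteq\BPP$, and so $\RP=\NP$.
\end{proof}

\begin{rmk}\label{rmk:uniform}
For Theorem~\ref{thm:mixed}, $d$ and $\beta$ need not even be computable. After
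replacing $\beta$ by $\min\{\lfloor\beta d\rfloor,n\}/d$, the reduction needs
only the pair $(d,\beta d)\in[n]^2$, and $n$ depends only on $N$. Try every pair
in the usual search-to-decision reduction, with all queries padded to the same
$N$, and accept only if a large enough cut is found and checked.
\end{rmk}

\subsection{A path gadget: proof of Lemma~\ref{lem:degree}}\label{subsec:degree}

\noindent\textbf{Construction.}\ \
Let $N=|V|$, and number the $P=\binom N2$ pairs of vertices. Let
$t=\lfloor(d-1)/2\rfloor$, so that $t\ge d/4$ and $\beta t\ge1$. For $v\in V$
put
\[
B_v=\{v\}\times[2Ps]\times[t].
\]
Join $(v,i,a)$ to $(v,i+1,a')$ by a \emph{strong} edge of weight $\beta$, for
all $i<2Ps$ and $a,a'\in[t]$. When $d=3$, the gadget $B_v$ is just a path.

For $j\in[s]$ and $a\in[t]$, \emph{replica} $(j,a)$ consists of the vertices
$(v,i,a)$ with $v\in V$ and $2P(j-1)<i\le2Pj$. The $st$ replicas are disjoint.
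Each contains, for every $v$, a path on $2P$ vertices, whose first vertex we
call the \emph{root} of $v$. In every replica we do the following.
\begin{enumerate}
\item If the $i$-th pair $uv$ is an edge of $F$, join vertex $2i-1$ of the path
of $u$ to vertex $2i$ of the path of $v$ by a \emph{weak} edge of weight
$w_{uv}/(st)$.
\item Give the root of each $v$ the field $h_F(v,\cdot)/(st)$.
\end{enumerate}
Every edge changes the middle coordinate by one, so the graph is bipartite.
Degrees are at most $2t+1\le d$. Weak weights and fields are at most
$1/t\le\min\{\beta,1\}$ in absolute value. Ferromagnetism and the absence of
fields are preserved. We have used $n'=2PNst\le s^4d\le n$ vertices, and we add
$n-n'$ isolated ones to obtain $\hat F$. These are independent and uniform under
both $\mu_{\hat F}$ and $\Lambda\mu_F$, so we ignore them.

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
The configuration that equals $x_v$ on each $B_v$ has energy exactly $H_F(x)$.
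Thus $\Lambda\mu_F$ is $\mu_{\hat F}$ conditioned on all gadgets being
monochromatic, and
\begin{equation}\label{eq:tv}
\TV{\mu_{\hat F}}{\Lambda\mu_F}=1-Z_F/Z_{\hat F}.
\end{equation}
It remains to bound $Z_{\hat F}$ from above.

Consider any configuration $\sigma$ of $\hat F$. Let $\kappa$ be its number of
bichromatic strong edges, and let $x^{j,a}\in[q]^V$ list the spins of the roots
in replica $(j,a)$. If all paths of that replica are monochromatic, its weak
edges and fields contribute exactly $H_F(x^{j,a})/(st)$ to the energy. At most
$\kappa$ replicas fail this condition, and for each of them the contribution is
off by at most $\sum_{uv}|w_{uv}|/(st)\le1/t$. Therefore
\begin{equation}\label{eq:energy}
H_{\hat F}(\sigma)\ge\Big(\beta-\frac1t\Big)\kappa+\frac1{st}\sum_{j,a}H_F(x^{j,a}).
\end{equation}

For each $a\in[t]$, the strong edges having an endpoint with last coordinate $a$
connect every $B_v$. Choose among them a forest $\mathcal T_a$ consisting of one
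spanning tree of each $B_v$. Let $\kappa_a$ be the number of edges of
$\mathcal T_a$ that are bichromatic in $\sigma$. An edge lies in at most two of
these forests, so $\kappa\ge\frac12\sum_a\kappa_a$. With
$\gamma=(\beta t-1)/2\ge0$, inequality~\eqref{eq:energy} gives
\[
H_{\hat F}(\sigma)\ge\frac1{st}\sum_{j,a}\big(H_F(x^{j,a})+\gamma\kappa_a\big).
\]
By Jensen's inequality,
\[
Z_{\hat F}\le\frac1{st}\sum_{j,a}\sum_\sigma e^{-H_F(x^{j,a})-\gamma\kappa_a}
=Z_F\big(1+(q-1)e^{-\gamma}\big)^{n'-N}.
\]
To see the equality, fix $(j,a)$. Each tree of $\mathcal T_a$ contains exactly
one root of replica $(j,a)$. Summing out the other $n'-N$ vertices, leaves
first, gives a factor $1+(q-1)e^{-\gamma}$ for each. The remaining sum over the
roots is $Z_F$.

Hence~\eqref{eq:tv} is at most $1-\exp(-qne^{-\gamma})\le qne^{-\gamma}$. Since
$\gamma\ge\beta d/8-1/2$, the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:mixed}.

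\section{Testing ferromagnetic RBMs with external fields}\label{sec:ferro}

For ferromagnetic models we follow~\cite{BCSV} in reducing from counting. It is
enough to build instances whose odds are, very roughly, the ratio of the unknown
count to a guess $e^T$.

\begin{thm}\label{thm:counting}
Assume~\eqref{eq:regime} and fix a testable type. Let $Z$ be a function on a
class of graphs closed under disjoint union. Suppose $Z$ is multiplicative under
disjoint union, and $1\le Z(G)\le q^N$ when $G$ has $N$ vertices. Suppose also
that, given $G$ with $N$ sufficiently large and an integer $0\le T\le qN$, we
can in $\poly(N)$ time construct a model $F$ of the given type and of size
$\poly(N)$, together with a set $U$ and a polynomial-time sampler for
$\nu_{F,U}$, such that
\begin{equation}\label{eq:odds}
e^{-\sqrt N}\,\frac{Z(G)}{e^T}-1\ \le\ \odds(F,U)\ \le\
e^{\sqrt N}\,\frac{Z(G)}{e^T}+e^{-N}.
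\end{equation}
Then $Z$ has an $\fpras$.
\end{thm}

The proof is in Section~\ref{sec:counting}. It draws only $\poly(N)$ samples, so
the sampler may have total variation error $2^{-N}$. In particular, we may round
irrational probabilities.

We use the familiar encoding of independent sets in a bipartite graph by
implications, and of implications by ferromagnetic edges and fields;
cf.~\cite{DGGJ,GJfield}.

\begin{proof}[Proof of Theorem~\ref{thm:ferro}]
Let $G$ be bipartite with sides $V_1,V_2$, and let $Z(G)$ be its number of
independent sets. Name the spins $0$ and $1$. Impose the constraint $x_u\le x_v$
for each edge $uv$ with $u\in V_1$ and $v\in V_2$. These constraints say that
$\{u\in V_1:x_u=1\}\cup\{v\in V_2:x_v=0\}$ is independent, so they have $Z(G)$
solutions. Add a vertex $z$ and the constraints $x_v\le x_z$ for all
$v\in V(G)$. Let $U$ consist of all $N+1$ vertices, and put
\[
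H_F(x)=Tx_z+3N\cdot\#\{\text{constraints violated by }x\}.
\]
Because $\1(x_u>x_v)=\frac12\big(\1(x_u\ne x_v)+x_u-x_v\big)$, this is a
ferromagnetic Ising model with fields, of size $\poly(N)$.

The configurations that violate no constraint are the all-zero one, of weight
$1$, and $Z(G)$ configurations with $x_z=1$, each of weight $e^{-T}$. All others
together weigh at most $2^{N+1}e^{-3N}\le e^{-N}$. The two constant
configurations together weigh $1+e^{-T}\in[1,2]$. Hence
\[
\tfrac12Z(G)e^{-T}-1\le\odds(F,U)\le Z(G)e^{-T}+e^{-N}.
\]
One biased coin samples $\nu_{F,U}$, so Theorem~\ref{thm:counting} applies.
\end{proof}

\section{Testing ferromagnetic Potts models}\label{sec:potts}

Fix $q\ge3$ and let $Z(G)=\sum_{x\in[q]^{V(G)}}e^{-\cut(x)}$. Up to the factor
$e^{|E(G)|}$, this is the usual ferromagnetic Potts partition function with unit
edge weights. We start from the same counting problem as~\cite{BCSV}.

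\begin{thm}[{Goldberg and Jerrum~\cite[Theorem 1]{GJ}}]\label{thm:GJ}
If $Z$ has an $\fpras$, then so does $\BIS$.
\end{thm}

We allow parallel edges in $G$, and merge them in our models by adding their
weights. An isolated vertex multiplies $Z$ by $q$, so we may restrict to graphs
with $N$ vertices and at most $N^2$ edges.

\subsection{The mean-field model}

Let $\bar p$ be the uniform probability vector on $[q]$, and let $\|\cdot\|_2$
be the Euclidean norm. For a probability vector $p$, let
$D(p)=\sum_cp_c\log(qp_c)$, and let $\lead(p)$ be its largest coordinate minus
its second largest. The empirical distribution of $m$ independent uniform spins
takes at most $(m+1)^q$ values, and each value $p$ satisfies
\begin{equation}\label{eq:types}
(m+1)^{-q}e^{-mD(p)}\le\Pr[p]\le e^{-mD(p)};
\end{equation}
see~\cite[Section 11.1]{CT}. The next lemma is all that we need from the
first-order phase transition of the mean-field Potts model~\cite{EW}. It is
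proved in Appendix~\ref{app:mf}.

\begin{lemma}\label{lem:mf}
There are a rational $b_1>0$ and a $\delta>0$, depending only on $q$, such that:
\begin{enumerate}[(i)]
\item $D(p)\ge(b_1+\delta)\|p-\bar p\|_2^2$ whenever $\lead(p)\le\delta$;
\item $D(p^*)<b_1\|p^*-\bar p\|_2^2$ for some probability vector $p^*$.
\end{enumerate}
\end{lemma}

\subsection{Testing instance construction}

As in~\cite{BCSV}, we attach $G$ to a large clique. Let $m=N^6$ and
$0\le b\le b_1$. The model $F_b$ has no fields. It consists of $G$ with unit
edge weights, a clique on $m$ new vertices with edge weights $2b/m$, and all
edges between the two, with weight $N^2/m$. Put $U=V(G)$.

Suppose $G$ has configuration $x$ and the spins of the clique have empirical
distribution $p=\bar p+\xi$. Up to an additive constant, the energy is
$\cut(x)-bm\|\xi\|_2^2-N^2\sum_{v\in U}\xi_{x_v}$. So the marginal probability
of $x$ is proportional to
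\[
W(x)=e^{-\cut(x)}\,\Exp\exp\Big(bm\|\xi\|_2^2+N^2\sum_{v\in U}\xi_{x_v}\Big),
\]
where the expectation is over independent uniform spins on the clique. The sum
of $W(x)$ over the $q$ constant configurations is
\[
R(b)=\Exp\Big[e^{bm\|\xi\|_2^2}\sum_{c\in[q]}e^{N^3\xi_c}\Big].
\]

\begin{lemma}\label{lem:potts-odds}
$\displaystyle\frac{Z(G)}{R(b)}-1\le\odds(F_b,U)\le
(m+1)^qe^{1/(4\delta)}\frac{Z(G)}{R(b)}+q^Ne^{-\delta N^2}$.
\end{lemma}

\begin{proof}
Since $b\ge0$ and $\Exp\xi=0$, Jensen's inequality gives $W(x)\ge e^{-\cut(x)}$.
Summing over all $x$ proves the lower bound.

For the upper bound, sum $W(x)$ over nonconstant $x$ and split the expectation
according to $\lead(p)$. If $\lead(p)>\delta$, then
$\sum_v\xi_{x_v}\le N\max_c\xi_c-\delta$, because some vertex does not have the
leading spin. These $p$ contribute at most $q^Ne^{-\delta N^2}R(b)$ in total. If
$\lead(p)\le\delta$, then~\eqref{eq:types}, Lemma~\ref{lem:mf}(i) and
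$N^3=\sqrt m$ give
\[
\Pr[p]\exp\Big(bm\|\xi\|_2^2+N^2\sum_v\xi_{x_v}\Big)
\le\exp\big(-\delta m\|\xi\|_2^2+\sqrt m\,\|\xi\|_2\big)\le e^{1/(4\delta)}.
\]
These $p$ contribute at most $(m+1)^qe^{1/(4\delta)}Z(G)$ in total. Now divide
by $R(b)$.
\end{proof}

\begin{lemma}\label{lem:tune}
For $N$ sufficiently large and $0\le T\le qN$, one can find in $\poly(N)$ time a
rational $b\in[0,b_1]$ with $|\log R(b)-T|=O(1)$.
\end{lemma}

\begin{proof}
Some $\xi_c$ is nonnegative, so $\sum_ce^{N^3\xi_c}\ge1$. Hoeffding's lemma
gives $\Exp e^{\sqrt m\,\xi_c}\le e^{1/8}$. Hence $1\le R(0)\le qe^{1/8}$.
Applying~\eqref{eq:types} to a value $p$ within $O(1/m)$ of $p^*$, and using
Lemma~\ref{lem:mf}(ii), we get $\log R(b_1)=\Omega(m)>qN$. Since
$\|\xi\|_2\le1$, the function $\log R$ is $m$-Lipschitz. So one of the points
$b=ib_1/m$, $0\le i\le m$, has the required property. Each $R(b)$ is a sum of
$\poly(N)$ explicit positive terms, so we can evaluate every candidate
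$\log R(b)$ to within $1$ and take the one closest to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
Choose $b$ by Lemma~\ref{lem:tune}. The model $F_b$ is ferromagnetic, has no
fields and has size $\poly(N)$. By Lemma~\ref{lem:potts-odds}, it
satisfies~\eqref{eq:odds} for large $N$. To sample $\nu_{F_b,U}$, choose a pair
$(p,c)$ with probability proportional to its term in $R(b)$. Give $U$ the spin
$c$, and give the clique a uniformly random configuration with empirical
distribution $p$. Theorems~\ref{thm:counting} and~\ref{thm:GJ} finish the proof.
\end{proof}

\section{From decision to approximate counting}\label{sec:counting}

As in~\cite{BCSV}, we search over the guess and then use the standard
amplification by disjoint copies.

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Let $N$ be large and $r=\lceil\sqrt N\rceil$. By~\eqref{eq:odds}, the odds are
at most $e^{-r}$ if $\log Z(G)\le T-3r$, and at least $e^r$ if
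$\log Z(G)\ge T+3r$. Run the algorithm of Theorem~\ref{thm:generic} for each
$T=0,1,\dots,qN$, taking the majority of $O(\log N)$ runs. With probability at
least $3/4$, the answer is correct for every $T$ in these two ranges. Assume
this happens.

Let $T^*$ be the least $T$ for which the odds are declared small. It exists
because $\log Z(G)\le N\log q\le qN-3r$. The answer at $T^*$ shows that
$\log Z(G)<T^*+3r$. The answer at $T^*-1$, or $Z(G)\ge1$ if $T^*=0$, shows that
$\log Z(G)>T^*-1-3r$. Thus $|T^*-\log Z(G)|\le7\sqrt N$.

Apply this procedure to $j$ disjoint copies of $G$ and divide the output by $j$.
The result is within $7\sqrt{N/j}$ of $\log Z(G)$. So $j=O(N/\rho^2)$ copies
suffice to approximate $Z(G)$ within a factor $e^\rho$, for any $\rho\in(0,1)$.
This is an $\fpras$.
\end{proof}

\appendix

\section{The mean-field model: proof of Lemma~\ref{lem:mf}}\label{app:mf}

The second-derivative step below is standard, and also appears in~\cite{BCSV}.

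\begin{proof}[Proof of Lemma~\ref{lem:mf}]
Let $f(p)=D(p)/\|p-\bar p\|_2^2$. Taylor expansion gives
\[
D(\bar p+\xi)=\frac q2\|\xi\|_2^2-\frac{q^2}6\sum_c\xi_c^3+O(\|\xi\|_2^4).
\]
So $f$ extends continuously to the whole simplex, with $f(\bar p)=q/2$. Let
$b_0\ge0$ be its minimum. For $\xi=\tau(q-1,-1,\dots,-1)$ we have
$\sum_c\xi_c^3=q(q-1)(q-2)\tau^3$, which is positive for $\tau>0$ because
$q\ge3$. Hence $\bar p$ is not a minimizer.

We claim that every minimizer $p$ has positive lead. The function
$D(\cdot)-b_0\|\cdot-\bar p\|_2^2$ is nonnegative and vanishes at $p$. So $p$
minimizes $\sum_c\phi(p_c)$ over the simplex, where $\phi(y)=y\log y-b_0y^2$.
Since $\phi'(y)\to-\infty$ as $y\to0$, all $p_c$ are positive, and therefore all
$\phi'(p_c)$ are equal. Suppose the lead is zero. As $p\ne\bar p$, we may label
the spins so that $p_1=p_2>p_3$. By Rolle's theorem, the strictly decreasing
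function $\phi''(y)=1/y-2b_0$ vanishes in $(p_3,p_1)$, so $\phi''(p_1)<0$.
Moving $p_1$ and $p_2$ slightly apart then lowers the sum, a contradiction.

By compactness, there is $\delta>0$ such that $f(p)\ge b_0+2\delta$ whenever
$\lead(p)\le\delta$. Otherwise a limit of counterexamples with $\delta\to0$
would be a minimizer with lead zero. Take any rational $b_1\in(b_0,b_0+\delta]$,
and let $p^*$ be any minimizer.
\end{proof}

\end{document}
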